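\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\begin{document}

\title{Sums of two squares in intervals of almost logarithmic length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that many intervals $[x,x+y]$ contain $\gg y^{1/2}(\log y)^{-1/4}$ sums of two squares. This exceeds the average by an unbounded factor whenever $y=o(\log x/\sqrt{\log\log x})$. It improves Maynard's bound $y^{1/10}$ and his range $y=o((\log x)^{5/9})$. The same improvement holds for short arithmetic progressions.
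\end{abstract}
\maketitle

\section{Introduction}
Let $\cS$ be the set of positive integers which are sums of two squares, and let $S(x)$ count its elements up to $x$. Landau proved that $S(x)\sim\mathfrak{S}x/\sqrt{\log x}$ for a constant $\mathfrak{S}>0$, so the mean value of $S(x+y)-S(x)$ over $x\in[X,2X]$ is asymptotic to
\begin{equation}\label{eq:Mean}
\frac{\mathfrak{S}y}{\sqrt{\log X}}.
\end{equation}
By a theorem of Hooley \cite{Hooley}, almost all of these counts have the order of magnitude \eqref{eq:Mean} once it tends to infinity. Individual intervals can behave differently. Balog and Wooley \cite{BW}, using the matrix method of Maier \cite{Maier}, found intervals of length $(\log X)^A$ in which the count exceeds \eqref{eq:Mean} by a constant factor. At the other extreme, work of Goldston, Graham, Pintz and Y\i ld\i r\i m \cite{GGPY} gives any prescribed number of elements of $\cS$ in intervals of bounded length.

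Maynard \cite{MaynardS} studied the lengths in between. He showed that $\gg k^{1/2}$ out of $k$ admissible linear functions often take values in $\cS$ simultaneously, provided that $k\le(\log X)^{1/5}$. For $y\le(\log X)^{1/5}$ this gives many intervals with $\gg y^{1/2}(\log y)^{-1/4}$ elements of $\cS$. For general $y$ he obtained $\gg y^{1/10}$ elements, which is of larger order than \eqref{eq:Mean} when $y=o((\log X)^{5/9})$. A half-dimensional form of the Maynard--Tao sieve was later developed by McGrath \cite{McGrath} and applied by Kimmel and Kuperberg \cite{KK}. Those papers concern a fixed number of linear functions.

We show that $k$ can be taken as large as $o(\log X/\log\log X)$, and that $(2-o(1))k^{1/2}$ of the functions then lie in $\cS$. Consequently the bound $y^{1/2}(\log y)^{-1/4}$ holds for every $y$, and the exponent $5/9$ can be replaced by $1-o(1)$.

\section{Intervals and progressions with many sums of two squares}
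Let $S(x;q,a)$ count the $n\le x$ in $\cS$ with $n\equiv a\pmod q$, and define $\phi_{\cS}$ by
\[
\frac{q}{\phi_{\cS}(q)}=(1+\one_{4\mid q})\prod_{\substack{p\mid q\\ p\equiv3\ (4)}}\Bigl(1+\frac1p\Bigr).
\]
Let $F$ be the upper bound function of the half-dimensional sieve. We need only know that $F(s)=2(e^\gamma/\pi s)^{1/2}$ for $0<s\le2$. The result to be improved is \cite[Theorem 2.2]{MaynardS}.

\begin{theorem}[Maynard]\label{thm:Old}
Fix $\epsilon>0$, and put
\[
\Phi(x,y)=F\Bigl(\frac{\log y}{\log\log x}\Bigr)-\epsilon+cE(x,y),\qquad E(x,y)=\frac{(\log x)^{1/2}}{y^{9/10}}.
\]
The following hold for an absolute constant $c>0$ and a sufficiently large constant $c_0$.
\begin{enumerate}
\item If $c_0\le y\le X$, then at least $X^{1-1/\log\log X}$ integers $x\in[X,2X]$ satisfy
\[S(x+y)-S(x)\ge\Phi(x,y)\frac{\mathfrak{S}y}{\sqrt{\log x}}.\]
\item If $a\in\cS$ is fixed and $c_0\le Q\le x/2$, then at least $Q^{1-1/\log\log Q}$ integers $q\in[Q,2Q]$ satisfy
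\begin{equation}\label{eq:AP}
S(x;q,a)\ge\Phi(x,x/q)\frac{\mathfrak{S}x}{\phi_{\cS}(q)\sqrt{\log x}}.
\end{equation}
\item If $c_0\le q\le x/2$ and all prime factors of $q$ are at least $\log x/\log\log x$, then at least $q^{1-1/\log\log q}$ integers $a\in[1,q]$ satisfy \eqref{eq:AP}.
\end{enumerate}
\end{theorem}

Our main result lowers the exponent $9/10$ to $1/2$, up to a logarithmic factor.

\begin{theorem}\label{thm:Main}
All three parts of Theorem \ref{thm:Old} hold with
\[
E(x,y)=\frac{(\log x)^{1/2}}{y^{1/2}(\log 2y)^{1/4}}.
\]
Here $c$ and $c_0$ may depend on $\epsilon$, and in part 2 also on $a$.
\end{theorem}

Where the new term dominates we can give explicit constants, and part 3 needs no hypothesis on the prime factors of $q$.

\begin{theorem}\label{thm:Explicit}
For each $\epsilon>0$ there is $\delta>0$, depending in part 2 also on $a$, such that the following hold for $X,Q,q\ge16$.
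\begin{enumerate}
\item If $\delta^{-1}\le y\le\delta\log X/\sqrt{\log\log X}$, then at least $X^{1-1/\log\log X}$ integers $x\in[X,2X]$ satisfy
\[S(x+y)-S(x)\ge(2-\epsilon)\sqrt{S(y)}.\]
\item If $a\in\cS$ and $\delta^{-1}\le x/Q\le\delta\log Q/\log\log Q$, then at least $Q^{1-1/\log\log Q}$ integers $q\in[Q,2Q]$ satisfy
\[S(x;q,a)\ge(2-\epsilon)\sqrt{x/Q}.\]
\item If $\delta^{-1}\le x/q\le\delta\log q/\sqrt{\log\log q}$, then at least $q^{1-1/\log\log q}$ integers $a\in[1,q]$ satisfy
\[S(x;q,a)\ge(2-\epsilon)\sqrt{S(x/q)}.\]
\end{enumerate}
\end{theorem}

At $y\asymp\log X/\sqrt{\log\log X}$ the quantity $\sqrt{S(y)}$ has the same order as the mean \eqref{eq:Mean}. Thus part 1 covers the whole range in which a bound of this size is of larger order than the average. Our constants are ineffective, because we use Siegel's theorem.

There is a well-known algebraic construction to compare with (see \cite{Freiberg}). If $x=m^2$, then the numbers $m^2+j^2$ give $\lfloor y^{1/2}\rfloor$ elements of $\cS$ in $(x,x+y]$. This is larger than the bound in part 1 by a factor of order $(\log y)^{1/4}$, but it supplies only $X^{1/2+o(1)}$ values of $x$, whereas the theorems above ask for $X^{1-o(1)}$. The analogous choice $q=am^2$ in part 2 gives $O(Q^{1/2})$ moduli, and about half as many elements of $\cS$ as we obtain.

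We do not reach the expected truth. The upper bound sieve gives $S(x+y)-S(x)\ll S(y)$. For fixed $y$, the $k$-tuples conjecture for $\cS$ \cite{FKR,Freiberg} implies that $S(x+y)-S(x)\ge S(y)$ infinitely often. We obtain the square root of this order of magnitude. The remark at the end of the paper shows that no other choice of cutoff function in our weights would improve the constant $2$.

\section{Overview}
As in \cite{MaynardS}, we take linear functions $L_1,\dots,L_k$ and look for weights $w(n)\ge0$ which make the ratio
\begin{equation}\label{eq:Ratio}
\sum_{X<n\le2X}\#\{j:L_j(n)\in\cS\}\,w(n)\Big/\sum_{X<n\le2X}w(n)
\end{equation}
large. A sieve of level $X^{1/2}$ can remove the primes $p\equiv3\pmod4$ up to about $Z=X^{1/(4k)}$ from all the $L_j(n)$. Each $L_j(n)$ should then lie in $\cS$ with probability of order $(\log Z/\log X)^{1/2}$, so \eqref{eq:Ratio} should have order $k^{1/2}$.

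The difficulty is to prove this for large $k$. In \cite{MaynardS} the weight is expanded into arithmetic progressions and the errors are added in absolute value. This loses a factor $(\log X)^{O(k^2)}$, and the Bombieri--Vinogradov theorem saves only $\exp(-c\sqrt{\log X})$.

We expand the whole weight in Dirichlet characters instead. Since $w$ is non-negative, no coefficient is larger than the coefficient of the principal character. The characters of conductor up to a small power of $X$ can therefore be treated, with no loss depending on $k$, by Gallagher's prime number theorem \cite{Gallagher}, which is also the analytic input to Maier's method. For the remaining characters the large sieve saves a power of $X$, and crude bounds for the coefficients suffice. This is carried out in Section \ref{sec:Weights}.

The weight itself is a product of two factors. The first removes the primes $p\equiv 3\pmod 4$ up to a large power of $\log X$, using Brun's pure sieve. The second is a multidimensional Selberg weight, with the cutoff function introduced in \cite{MaynardG}. The primes in the second factor are much larger than $k$, which makes its mean values easy to estimate uniformly.

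\section{Admissible sets of linear functions}
For $i=1,3$, let $\langle P_i\rangle$ be the set of positive integers all of whose prime factors are congruent to $i$ modulo $4$.

\begin{definition}
A set of pairwise non-proportional functions $L_j(n)=a_jn+b_j$ with positive integer coefficients is \emph{admissible} if
\[(a_j,b_j)=1,\qquad 4\mid a_j,\qquad b_j\equiv1\pmod4\]
for each $j$, and if for each prime $p\equiv3\pmod4$ there is an integer $n$ with $p\nmid\prod_jL_j(n)$.
\end{definition}

\begin{theorem}\label{thm:Admiss}
There is an absolute constant $C$ such that for each $\epsilon>0$ the following holds for some $\delta>0$. Let $X\ge16$ and
\[\delta^{-1}\le k\le\delta\frac{\log X}{\log\log X}.\]
Let $\{L_1,\dots,L_k\}$ be admissible, with $a_j\le\log X$ and $b_j\le X\log X$. Then there are at least
\[X\Bigl(\frac{k\log k}{\log X}\Bigr)^{Ck}\]
integers $n\in(X,2X]$ such that
\begin{enumerate}
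\item[(i)] at least $(2-\epsilon)k^{1/2}$ of $L_1(n),\dots,L_k(n)$ lie in $\cS$;
\item[(ii)] $\sum_{p\mid L_j(n),\ p\equiv3\ (4)}1/p\le2$ for every $j$.
\end{enumerate}
\end{theorem}

The number of integers here is $Xe^{-C\cE}$, where
\begin{equation}\label{eq:Entropy}
\cE=k\log\frac{\log X}{k\log k}=o\Bigl(\frac{\log X}{\log\log X}\Bigr)\qquad(\delta\to0).
\end{equation}
The estimate is clear if $k\le\sqrt{\log X}$. Otherwise write $k=\kappa\log X/\log\log X$ and note that $\cE\le k\log(2/\kappa)$. So for small $\delta$ the theorem gives at least $X^{1-1/(2\log\log X)}$ integers $n$, which is enough for all our applications.

In the rest of this section we deduce Theorems \ref{thm:Main} and \ref{thm:Explicit}.

\begin{lemma}\label{lem:Local}
Let $\epsilon>0$. There is an integer $M=M(\epsilon)$ such that for each large $Y$ some set $\mathcal{H}\subseteq\cS\cap[1,Y]$ of size at least $(1-\epsilon)S(Y)$ has the following property. For each $q\ge1$ there are a sign $\sigma$, an integer $b_0$ and integers $g_h\in\cS$ such that the functions
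\[L_h(n)=(Mn+b+\sigma hq)/g_h\qquad(h\in\mathcal{H})\]
form an admissible set whenever $b\equiv b_0\pmod M$ and their constant terms are positive. For $q=1$ one may take $\sigma=1$ and $b_0=0$.
\end{lemma}

\begin{proof}
Each $h\in\cS$ is uniquely $el$, where $l\in\langle P_1\rangle$ and $e=2^vm^2$ with $m\in\langle P_3\rangle$. The number of $h\le Y$ with a given $e$ is at most $Y/e$, and is $O(S(Y)/e)$ if $e\le Y^{1/2}$. Hence the number with $e>B$ is $O(B^{-1/2}S(Y)+Y^{3/4})$. Take a large integer $B=B(\epsilon)$, let $\mathcal{H}$ consist of the $h\le Y$ with $e\le B$, and put
\[M=\prod_{p\le B,\ p\not\equiv1\ (4)}p^{B+3}.\]
Write $M=M_1M_2$ with $(M_1,M_2)=1$, where $M_2$ is supported on the odd primes dividing $(M,q)$, together with $2$ if $4\mid q$. Let $\sigma$ be congruent modulo $4$ to the odd part of $q$. Choose $b_0\equiv0\pmod{M_1}$ and $b_0\equiv1\pmod{M_2}$, and put $g_h=(M_1,hq)$. This is a power of $2$ times a square, so it lies in $\cS$.

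The leading coefficient $M/g_h$ is divisible by $4$ and by every prime factor of $M$. The constant term is coprime to $M$. Indeed, for $p\mid M_1$ we have $v_p(b)>v_p(hq)=v_p(g_h)$, and for $p\mid M_2$ we have $b+\sigma hq\equiv1\pmod p$. If $4\mid q$, then $b+\sigma hq\equiv g_h\equiv1\pmod4$. If $4\nmid q$, then $4\mid b/g_h$ and $\sigma hq/g_h\equiv1\pmod4$. In both cases the constant term is $1$ modulo $4$.

Finally, a prime $p\equiv3\pmod4$ which does not divide $M$ divides no $h\in\mathcal{H}$. Choose $n$ with $Mn+b\equiv0\pmod p$ if $p\nmid q$, and with $Mn+b\equiv1\pmod p$ if $p\mid q$. Then $p$ divides none of the $L_h(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Explicit}]
We may assume that $\epsilon\le1$. We apply Theorem \ref{thm:Admiss} and Lemma \ref{lem:Local} with $\epsilon'=\epsilon/10$. In each case the conditions on $k$ and on the coefficients hold when $\delta$ is small. For parts 1 and 3 this is because $\delta^{-1}\le y\le\delta\log N/\sqrt{\log\log N}$ implies $S(y)\ll\delta\log N/\log\log N$.

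For part 1, use the lemma with $Y=\lfloor y\rfloor$, $q=1$ and $b=0$. Apply Theorem \ref{thm:Admiss} with $X/M$ in place of $X$, and put $x=Mn$. Then $x+h\in\cS$ whenever $L_h(n)\in\cS$.

For part 3, take $Y=\lfloor x/q\rfloor-1$ and $X=q/(3M)$. Put $t=0$ if $\sigma=1$ and $t=Yq$ if $\sigma=-1$, and choose $b\in(t,t+M]$ with $b\equiv b_0\pmod M$. For $n\in(X,2X]$ the integer $a=Mn+b-t$ lies in $[1,q]$. The numbers $g_hL_h(n)$ are distinct, congruent to $a$ modulo $q$, and at most $(Y+1)q\le x$.

For part 2, put $X=\epsilon'Q/(4a)$, $n_0=\lceil Q/(4a)\rceil$ and $q=4a(n+n_0)$. Then $Q\le q\le(1+3\epsilon')Q$ for $n\in(X,2X]$. Take
\[L_h(n)=1+4h(n+n_0),\qquad 1\le h\le\frac{x}{(1+3\epsilon')Q}-1.\]
These functions all equal $1$ at $n=-n_0$, so they form an admissible set. Since $aL_h(n)=a+hq\le x$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Let $N$ be $X$, $Q$ or $q$ in parts 1, 2 or 3 respectively, and in the last two parts put $y=x/N$. Let $\delta$ be a small constant, and let $c$ be small in terms of $\delta$ and $\epsilon$. Here $E$ denotes the function in Theorem \ref{thm:Main}.

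If $y<\delta^{-1}$, the two versions of $E$ are comparable, and Theorem \ref{thm:Old} gives the result. If $y>\delta\log N/\sqrt{\log\log N}$, then $E\ll_\delta1$. So $cE\le\epsilon/2$, and Theorem \ref{thm:Old} with $\epsilon/2$ gives the result.

In the remaining range,
\[
F\Bigl(\frac{\log y}{\log\log x}\Bigr)\ll\Bigl(\frac{S(y)\log\log x}{\log x}\Bigr)^{1/2}E(x,y)\ll\delta^{1/2}E(x,y),
\]
and therefore $\Phi(x,y)\,y/\sqrt{\log x}\le O(\delta^{1/2}+c)\sqrt{S(y)}$. The same holds with any number in $[y/2,y]$ in place of $y$. It is thus enough to find $\gg\sqrt{S(y)}$ elements of $\cS$ and, in parts 2 and 3, to have $q/\phi_{\cS}(q)\ll1$. Parts 1 and 3 now follow from Theorem \ref{thm:Explicit}, since the hypothesis of part 3 implies that $\sum_{p\mid q}1/p\ll1$.

For part 2 put $X=(Q-a)/(4a)$ and $q=a(4n+1)$, so that $q\in[Q,2Q]$ for $n\in(X,2X]$. Take $L_0(n)=4n+1$ together with
\[L_h(n)=4hn+h+1\qquad(1\le h\le y/2-1,\quad h+1\in\langle P_1\rangle).\]
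There are $\asymp S(y)$ of these functions, and their values at $n=0$ show that they form an admissible set. For $h\ge1$ we have $aL_h(n)=a+hq\le x$. Conclusion (i) of Theorem \ref{thm:Admiss} gives $S(x;q,a)\gg\sqrt{S(y)}$, and conclusion (ii) for $L_0$ gives $q/\phi_{\cS}(q)\ll_a1$.
\end{proof}

\section{Sums of two squares with non-negative weights}\label{sec:Weights}
We use two known estimates for character sums. An asterisk restricts a sum to primitive characters. The first is Gallagher's theorem \cite[Theorem 7]{Gallagher}, in the form of \cite[Lemmas 4.1 and 4.3]{MV}.

\begin{lemma}\label{lem:Gallagher}
There are absolute constants $c_1,c_2,c_3>0$ with the following property. For $Q\ge2$, at most one primitive character $\tilde\chi$ of conductor at most $Q$ has an $L$-function with a real zero in $[1-c_1/\log Q,1)$, and this exceptional character is quadratic. If $\exp(\sqrt{\log N})\le Q\le N^{c_2}$ and $N/Q\le H\le N$, then
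\[
\sum_{f\le Q}\ \sideset{}{^*}\sum_{\substack{\chi\ (\mathrm{mod}\ f)\\ \chi\ne\tilde\chi}}\Bigl|\sum_{N-H<p\le N}\chi(p)\log p-\one_{f=1}H\Bigr|\ll H\exp\Bigl(-c_3\frac{\log N}{\log Q}\Bigr).
\]
\end{lemma}

The second is the bilinear form of the large sieve \cite[Chapter 28]{Davenport}.

\begin{lemma}\label{lem:LargeSieve}
For complex sequences $(\alpha_l)_{l\le A}$ and $(\beta_m)_{m\le B}$,
\begin{multline*}
\sum_{f\le D}\frac{f}{\phi(f)}\sideset{}{^*}\sum_{\chi\ (\mathrm{mod}\ f)}\max_v\Bigl|\sum_{lm\le v}\alpha_l\beta_m\chi(lm)\Bigr|\\
\ll(A+D^2)^{1/2}(B+D^2)^{1/2}\|\alpha\|_2\|\beta\|_2\log(2AB).
\end{multline*}
\end{lemma}

For $i=1,3$ we have $\sum_{l\in\langle P_i\rangle}l^{-s}\sim C_i(s-1)^{-1/2}$ as $s\to1^+$, for constants $C_i>0$. The product of these two series is $(1-2^{-s})\zeta(s)$. Together with Karamata's Tauberian theorem, this gives
\begin{equation}\label{eq:Harmonic}
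H_i(v):=\sum_{\substack{l\le v\\ l\in\langle P_i\rangle}}\frac1l\sim2C_i\Bigl(\frac{\log v}{\pi}\Bigr)^{1/2},\qquad C_1C_3=\frac12.
\end{equation}
We write $\E$ for the mean value of a periodic function on $\mathbb{Z}$.

\begin{proposition}\label{prop:Weights}
Let $\eta>0$ be sufficiently small, and let $X$ be sufficiently large in terms of $\eta$. Let $P\in\langle P_3\rangle$ be square-free, with no prime factor exceeding $X^\eta$. Let $w:\mathbb{Z}\to[0,\infty)$ have a representation
\begin{equation}\label{eq:Level}
w(n)=\sum_{\substack{d\mid P\\ d\le X^{1/2-\eta}}}\ \sum_{c\ (\mathrm{mod}\ d)}\alpha(d,c)\one_{n\equiv c\ (d)},\qquad\max_d\sum_c|\alpha(d,c)|\le X^{\eta^3}.
\end{equation}
Let $L(n)=an+b$, where $(a,b)=1$, $4\mid a$, $b\equiv1\pmod4$, $0<a\le\log X$ and $0<b\le X\log X$. If there is an exceptional character for $Q=X^{\eta^2}$, suppose that its conductor does not divide $aP$. Then
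\[
\sum_{X<n\le2X}w(n)\one_{\cS}(L(n))\ge(1-O(\eta^{1/2}))\frac{4C_1X}{\sqrt{\pi\log X}}\frac{P}{\phi(P)}\E\bigl[w\one_{(L,P)=1}\bigr]-X^{1-\eta^3},
\]
with an absolute implied constant.
\end{proposition}

\begin{proof}
Put $\tilde w(m)=w((m-b)/a)$ if $m\equiv b\pmod a$, and $\tilde w(m)=0$ otherwise. This function has period $aP$. Let
\[\mathcal{I}=(aX+b,2aX+b],\qquad\mathcal{M}=\{l\in\langle P_1\rangle:X^\eta<l\le X^{1-\eta},\ (l,a)=1\}.\]
If $l\in\mathcal{M}$ and $p$ is a prime with $pl\in\mathcal{I}$, then $p>X^\eta$, and so $(pl,aP)=1$. If also $\tilde w(pl)\ne0$, then $p\equiv1\pmod4$, and so $pl\in\cS$. Since $\sum_{p\mid m}\log p\le\log m$, it follows that
\begin{equation}\label{eq:Minorant}
\log(3X\log X)\sum_{X<n\le2X}w(n)\one_{\cS}(L(n))\ge\sum_{l\in\mathcal{M}}\ \sum_{p:\,pl\in\mathcal{I}}\tilde w(pl)\log p.
\end{equation}
The right side equals $\sum_{\chi\ (\mathrm{mod}\ aP)}\hat w(\chi)B(\chi^*)$, where $\chi^*$ is the primitive character inducing $\chi$, and
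\[
\hat w(\chi)=\frac1{\phi(aP)}\sum_{m\ (\mathrm{mod}\ aP)}\tilde w(m)\overline{\chi}(m),\qquad B(\chi^*)=\sum_{l\in\mathcal{M}}\ \sum_{p:\,pl\in\mathcal{I}}\chi^*(pl)\log p.
\]

\emph{Conductors at most $Q$.} Let $\chi_0$ be the principal character. As $w\ge0$, we have $|\hat w(\chi)|\le\hat w(\chi_0)$ for all $\chi$. The exceptional character is not among the $\chi^*$. For each $l\in\mathcal{M}$ we apply Lemma \ref{lem:Gallagher} with $N=(2aX+b)/l$ and $H=aX/l$. Its hypotheses hold because $X^\eta\le N\le X$ and $H\ge N/\log X$. These conductors therefore contribute
\begin{equation}\label{eq:Small}
\bigl(1+O(e^{-c_3/\eta})\bigr)\,aX\hat w(\chi_0)\sum_{l\in\mathcal{M}}\frac1l.
\end{equation}
Put $\beta=\prod_{p\mid a,\ p\equiv1\ (4)}(1-1/p)$. Since $a$ is even and $(a,b)=1$,
\[
a\hat w(\chi_0)=\frac{aP}{\phi(aP)}\E\bigl[w\one_{(L,P)=1}\bigr]\ge\frac2\beta\frac{P}{\phi(P)}\E\bigl[w\one_{(L,P)=1}\bigr].
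\]
By \eqref{eq:Harmonic} and Mertens' theorem,
\[
\sum_{l\in\mathcal{M}}\frac1l\ge\beta H_1(X^{1-\eta})-\beta\prod_{\substack{p\le X^\eta\\ p\equiv1\ (4)}}\Bigl(1-\frac1p\Bigr)^{-1}\ge(1-O(\eta^{1/2}))\,2\beta C_1\Bigl(\frac{\log X}{\pi}\Bigr)^{1/2}.
\]
Thus \eqref{eq:Small}, divided by $\log(3X\log X)$, gives the stated main term.

\emph{Conductors exceeding $Q$.} Each residue class modulo $d$ in \eqref{eq:Level} corresponds to a residue class modulo $ad$ for $m$. Its coefficient at a character of conductor $f$ vanishes unless $f\mid ad$, and has modulus at most $1/\phi(ad)$. Hence $\hat w(\chi)=0$ for $f>aX^{1/2-\eta}$, and in all cases
\[|\hat w(\chi)|\le X^{\eta^3}\sum_{e\le X}\frac1{\phi(fe)}\ll\frac{X^{\eta^3}\log X}{\phi(f)}.\]
Splitting the range of $l$ into dyadic intervals and applying Lemma \ref{lem:LargeSieve}, we obtain
\[
\sum_{D/2<f\le D}\frac1{\phi(f)}\sideset{}{^*}\sum_{\chi\ (\mathrm{mod}\ f)}|B(\chi)|\ll\Bigl(\frac XD+X^{1-\eta/2}+X^{1/2}D\Bigr)(\log X)^{O(1)}.
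\]
We sum over dyadic $D$ with $X^{\eta^2}<D\le2aX^{1/2-\eta}$. These conductors contribute $O(X^{1-\eta^2+\eta^3}(\log X)^{O(1)})$ to \eqref{eq:Minorant}, which is at most $X^{1-\eta^3}$ in modulus.
\end{proof}

\section{Setup for Theorem \ref{thm:Admiss}}
Assume that $\epsilon<1$. For $T\ge1$ let $G(t)=1/(1+t)$ on $[0,T]$ and $G(t)=0$ for $t>T$. Put
\[
A_1=\int_0^T\frac{G(t)}{t^{1/2}}\,dt,\qquad A_2=\int_0^T\frac{G(t)^2}{t^{1/2}}\,dt,\qquad A_3=\int_0^Tt^{1/2}G(t)^2\,dt.
\]
As $T\to\infty$ we have $A_1\to\pi$ and $A_2\to\pi/2$. Also $A_2-A_3=2T^{1/2}/(1+T)>0$. We fix $T$, and then a sufficiently small $\eta>0$, so that
\begin{equation}\label{eq:Choice}
A_1^2/A_2\ge2\pi(1-\epsilon/10),\qquad A_3/A_2\le1-5\eta.
\end{equation}
The parameter $\delta$ is chosen last. From now on $o(1)$ denotes a quantity tending to zero as $\delta\to0$ with $T$ and $\eta$ fixed, uniformly in everything else. Note that $k\to\infty$ and $X\to\infty$ as $\delta\to0$. Implied constants without a subscript are absolute once $\delta$ is small enough. Set
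\[
z_0=\frac{\log X}{\log\log X},\qquad z_1=(\log X)^{\eta^{-4}},\qquad Z=X^{1/(4k)},\qquad R=X^{1/4-\eta}.
\]
The hypothesis on $k$ gives $k=o(z_0)$, $\log z_1=o(\log Z)$ and $Z^T\le X^\eta$. Since $\log X/(k\log k)\ge\delta^{-1}$, Mertens' theorem gives
\begin{equation}\label{eq:Mertens}
k+\sum_{2k<p\le Z^T}\frac kp\ll\cE.
\end{equation}
By \eqref{eq:Entropy} we have $e^{\cE}=X^{o(1)}$.

As in \cite{MaynardS}, we avoid the exceptional character by omitting one prime from the sieve. Suppose that there is an exceptional character for $Q=X^{\eta^2}$, with conductor $\tilde f$. Siegel's theorem shows that $\log\tilde f/\log\log X\to\infty$, and $\tilde f$ is square-free apart from a factor of at most $4$. Therefore
\[
\sum_{\substack{p\mid\tilde f\\ p>1/\eta}}\log p\ge\frac{\log\log X}{\eta},\qquad\text{whereas}\qquad\sum_p\#\{j:p\mid a_j\}\log p\le k\log\log X.
\]
So some prime $p_0>1/\eta$ divides $\tilde f$ and divides at most $\eta k$ of the $a_j$. We call $j$ \emph{good} if $p_0\nmid a_j$. If there is no exceptional character, we put $p_0=1$ and call every $j$ good.

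Put $\Pi(n)=\prod_jL_j(n)$ and $\Delta=p_0\prod_ja_j\prod_{i<j}|a_ib_j-a_jb_i|$. Then $\Delta\ne0$ and $\log\Delta\ll(\log X)^3$. Define sets of primes
\begin{align*}
\cP_0&=\{p\le z_1:p\equiv3\ (\mathrm{mod}\ 4),\ p\ne p_0\},\\
\cP_1&=\{z_1<p\le Z^T:p\equiv3\ (\mathrm{mod}\ 4),\ p\nmid\Delta\},
\end{align*}
and let $P$ be the product of the primes in $\cP_0\cup\cP_1$.

Let $W$ be the product of the primes $p\le z_0$ in $\cP_0$, and let $t(n)$ be the number of primes $p>z_0$ in $\cP_0$ which divide $\Pi(n)$. Let $m$ be the largest even integer with $z_1^m\le X^{\eta^4}$, so that $m\sim\eta^8z_0$. The weight for the small primes is
\[u(n)=\one_{(\Pi(n),W)=1}\sum_{i=0}^m(-1)^i\binom{t(n)}{i}.\]

For $p\in\cP_1$, each $L_j$ has exactly one root modulo $p$, and these $k$ roots are distinct. Put
\[\psi_{p,j}(n)=\frac{\one_{p\nmid\Pi(n)}}{p-k}-\one_{p\mid L_j(n)}.\]
Let $\cR$ be the set of square-free products of primes in $\cP_1$, including $1$, and let $g(r)=G(\log r/\log Z)$. Below, $\br=(r_1,\dots,r_k)$ runs over the tuples whose product $r$ lies in $\cR$, and similarly for $\bs$ and $s$. We define
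\[
\psi_{\br}=\prod_{j=1}^k\prod_{p\mid r_j}\psi_{p,j},\qquad y_{\br}=\one_{r\le R}\prod_{j=1}^kg(r_j),\qquad\Lambda=\sum_{\br}y_{\br}\psi_{\br},
\]
and our weight is
\[w(n)=u(n)\Lambda(n)^2.\]
The periods of $u$ and $\Lambda$ are coprime, so these functions are independent under $\E$. Finally, let $V$ be the density of the integers $n$ for which no prime of $\cP_0$ divides $\Pi(n)$, and put
\[
I=\sum_{r\in\cR}\frac{g(r)^2}{\phi(r)},\qquad J=\sum_{r\in\cR}\frac{g(r)}{\phi(r)},\qquad K=\prod_{\substack{p\le z_1\\ p\equiv3\ (4)}}\Bigl(1-\frac1p\Bigr)^{-1}.
\]
The term $r=1$ shows that $I\ge1$.

\section{Proof of Theorem \ref{thm:Admiss}}
\begin{lemma}\label{lem:Brun}
We have $u\ge0$, and $u(n)=1$ if no prime of $\cP_0$ divides $\Pi(n)$. Moreover
\[\E u\le(1+o(1))V,\qquad V\ge e^{-O(\cE)},\qquad\E u^2\le e^{O(\cE)}.\]
\end{lemma}

\begin{proof}
The sum $\sum_{i\le m}(-1)^i\binom ti$ is $1$ for $t=0$. For $t\ge1$ it equals $\binom{t-1}{m}$, which lies between $0$ and $\binom{t}{m+1}$. Put $\tau=\sum_{z_0<p\le z_1}k/p$, so that $\tau=O_\eta(k)=o(m)$. A prime $p\equiv 3\pmod 4$ divides $\Pi(n)$ with probability at most $k/p$. Hence
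\[\E\binom{t(n)}{m+1}\le\frac{\tau^{m+1}}{(m+1)!}\le e^{-m},\qquad\E\one_{t(n)=0}\ge e^{-2\tau}.\]
As $t(n)$ is independent of $n$ modulo $W$, this gives $\E u\le(1+o(1))V$. Admissibility and \eqref{eq:Mertens} give
\[V\ge\prod_{p\le2k}\frac1p\prod_{2k<p\le z_1}\Bigl(1-\frac kp\Bigr)\ge e^{-O(\cE)}.\]
Finally $u(n)\le2^{t(n)}$, so $\E u^2\le e^{3\tau}\le e^{O(\cE)}$.
\end{proof}

\begin{lemma}\label{lem:Summation}
Put $\Theta=C_3K^{-1}(\log Z/\pi)^{1/2}$. For each fixed $f\in C^1[0,T]$,
\[
\sum_{\substack{r\in\cR\\ r\le Z^T}}\frac1{\phi(r)}f\Bigl(\frac{\log r}{\log Z}\Bigr)=\Theta\Bigl(\int_0^T\frac{f(t)}{t^{1/2}}\,dt+o(1)\Bigr).
\]
In particular $J\sim A_1\Theta$ and $I\sim A_2\Theta$.
\end{lemma}

\begin{proof}
Let $H'(v)$ be the part of $H_3(v)$ coming from integers with no prime factor up to $z_1$. Let $e$ run over the elements of $\langle P_3\rangle$ with no prime factor above $z_1$. Then $\sum_e1/e=K$ and $\sum_e(\log e)/e\ll K\log z_1$. Define $U$ by $\log U=(\log z_1\log Z)^{1/2}$. It follows that $\sum_{e\le U}1/e\sim K$, and so
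\[H_3(v)\le KH'(v)\le(1+o(1))H_3(Uv).\]
Since $U=Z^{o(1)}$, \eqref{eq:Harmonic} gives $H'(Z^t)=\Theta(2t^{1/2}+o(1))$ uniformly for $0\le t\le T$.

The multiples of an integer $d$ contribute at most $H'(v)/d$ to $H'(v)$. We also have
\[\sum_{p>z_1}\frac1{p^2}+\sum_{p>z_1,\ p\mid\Delta}\frac1p=o(1),\]
and $\phi(r)\sim r$ for $r\in\cR$ with $r\le X$. Thus $\sum_{r\in\cR,\,r\le v}1/\phi(r)\sim H'(v)$ uniformly for $1\le v\le Z^T$. The lemma follows by partial summation.
\end{proof}

Let $\E_j$ denote the mean value over those $n$ for which no prime of $\cP_1$ divides $L_j(n)$. Under $\E_j$, as under $\E$, the residues of $n$ modulo distinct primes are independent.

\begin{lemma}\label{lem:Forms}
We have $\E\Lambda^2\le(1+o(1))I^k$, and $\E_j\Lambda^2\ge(1-o(1))J^2I^{k-1}$ for each $j$.
\end{lemma}

\begin{proof}
For $p\in\cP_1$ we compute
\[\E\psi_{p,i}=0,\qquad\E\psi_{p,i}\psi_{p,i'}=\frac1{p(p-k)}+\frac{\one_{i=i'}}p.\]
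This $k\times k$ matrix has largest eigenvalue $1/(p-k)$. The functions $\psi_{\br}$ with different products $r$ are orthogonal. The Gram matrix of those with a given product $r$ is the tensor product of the above matrices over $p\mid r$. For $r\le R$ we have $\sum_{p\mid r}k/p\le k(\log X)/z_1=o(1)$. Hence
\[
\E\Lambda^2\le\sum_{\br}y_{\br}^2\prod_{p\mid r}\frac1{p-k}\le(1+o(1))\sum_{\br}\frac{y_{\br}^2}{\phi(r)}\le(1+o(1))I^k.
\]

Now fix $j$. For $i\ne j$ put $\psi^*_{p,i}(n)=1/(p-1)-\one_{p\mid L_i(n)}$. For tuples $\bs$ with $s_j=1$ define
\[
\psi^*_{\bs}=\prod_{i\ne j}\prod_{p\mid s_i}\psi^*_{p,i},\qquad y^*_{\bs}=\sum_{\br:\ r_i=s_i\ (i\ne j)}\frac{y_{\br}}{\phi(r_j)},
\]
and put
\[\Lambda^*=\sum_{\bs}y^*_{\bs}\psi^*_{\bs},\qquad\Sigma=\sum_{\bs}\frac{(y^*_{\bs})^2}{\phi(s)}.\]
Under $\E_j$ the $\psi^*_{p,i}$ have mean zero. Their Gram matrix has entries $\one_{i=i'}/(p-1)-1/(p-1)^2$, so its eigenvalues are at most $1/(p-1)$. The previous argument therefore gives $\E_j(\Lambda^*)^2\le\Sigma$. Also, for $i\ne j$ and any $i'$,
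\[
\E_j\psi_{p,i'}=\frac{\one_{i'=j}}{p-1},\qquad\E_j\psi^*_{p,i}\psi_{p,i'}=\frac{\one_{i'=i}}{p-1}+\frac{\one_{i'=j}}{(p-1)^2}.
\]
So $\E_j\psi^*_{\bs}\psi_{\br}$ is always non-negative, and it equals $1/(\phi(s)\phi(r_j))$ when $r_i=s_i$ for all $i\ne j$. As $y_{\br}\ge0$, we obtain $\E_j\Lambda\Lambda^*\ge\Sigma$. Consequently
\[\E_j\Lambda^2\ge2\E_j\Lambda\Lambda^*-\E_j(\Lambda^*)^2\ge\Sigma.\]

It remains to estimate $\Sigma$. Since $g$ is non-increasing, the multiples of a prime $p$ contribute at most $J/(p-1)$ to $J$ and at most $I/(p-1)$ to $I$. Thus for $s\le R/Z^T$,
\[y^*_{\bs}\ge J\Bigl(1-\sum_{p\mid s}\frac1{p-1}\Bigr)\prod_{i\ne j}g(s_i)=(1-o(1))J\prod_{i\ne j}g(s_i).\]
Choose $s_i\in\cR$ for $i\ne j$ independently at random, with probabilities $g(s_i)^2/(I\phi(s_i))$, and let $s$ be their product. Then
\[\Sigma\ge(1-o(1))J^2I^{k-1}\,\mathbb{P}\bigl(s\text{ is square-free and }s\le R/Z^T\bigr).\]
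The probability that $s$ is not square-free is at most $k^2\sum_{p>z_1}(p-1)^{-2}=o(1)$. The variables $\log s_i/\log Z$ lie in $[0,T]$. By Lemma \ref{lem:Summation} and \eqref{eq:Choice}, their mean is $A_3/A_2+o(1)\le1-5\eta+o(1)$. The inequality $s>R/Z^T$ says that their sum exceeds $(1-4\eta)k-T$. By Chebyshev's inequality this has probability $O(T^2/(\eta^2k))=o(1)$.
\end{proof}

\begin{lemma}\label{lem:Size}
The weight $w$ has a representation \eqref{eq:Level}. Moreover
\[
\sum_{X<n\le2X}w(n)\le(1+o(1))XVI^k,\qquad\sum_{X<n\le2X}w(n)^2\le Xe^{O(\cE)}.
\]
\end{lemma}

\begin{proof}
Given a linear combination of indicator functions of residue classes, we call the sum of the absolute values of the coefficients of the classes modulo $d$ its \emph{mass} at $d$. The function $\psi_{p,j}$ is such a combination, with mass $1/(p-k)$ at $1$ and mass $1+k/(p-k)\le2$ at $p$. Since $0\le y_{\br}\le1$, the function $\Lambda$ involves only moduli $d\le R$, with mass at most
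\[(2k)^{\omega(d)}\prod_{p\in\cP_1}\Bigl(1+\frac k{p-k}\Bigr)\le(2k)^{\omega(d)}e^{O(\cE)},\]
where $\omega(d)$ is the number of prime factors of $d$. Hence $\Lambda^2$ involves only moduli $d\le R^2$ in $\cR$, with mass at most $(8k^2)^{\omega(d)}e^{O(\cE)}$. As $8k^2\le z_1^{2\eta^4}$, this is at most $d^{2\eta^4}X^{o(1)}\le X^{\eta^4+o(1)}$.

The function $u$ is a sum of terms $\mu(e)\one_{(\Pi(n),W)=1}\one_{e\mid\Pi(n)}$ with $e\le z_1^m\le X^{\eta^4}$. Such a term has modulus $We$ and mass at most $We$, and $W\le4^{z_0}=X^{o(1)}$. So $w$ involves only divisors of $P$ up to $X^{1/2-2\eta+\eta^4+o(1)}$, each with mass at most $X^{2\eta^4+o(1)}$. This proves \eqref{eq:Level}.

The total mass of $w$ is at most $X^{1/2}$. Counting the integers in each residue class, we find that
\[\sum_{X<n\le2X}w(n)=X\E w+O(X^{1/2}),\qquad\sum_{X<n\le2X}w(n)^2=X\E w^2+O(X).\]
The first bound of the lemma follows from Lemmas \ref{lem:Brun} and \ref{lem:Forms}, since $VI^k\ge X^{-o(1)}$. For the second, we use
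\[|\Lambda|\le\prod_{p\in\cP_1}\Bigl(1+\sum_j|\psi_{p,j}|\Bigr).\]
The factor at $p$ equals $2$ with probability $k/p$, and equals $p/(p-k)$ otherwise. Its fourth moment is $1+O(k/p)$, so $\E\Lambda^4\le e^{O(\cE)}$ by \eqref{eq:Mertens}. Thus $\E w^2=\E u^2\,\E\Lambda^4\le e^{O(\cE)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Admiss}]
By Lemmas \ref{lem:Brun}, \ref{lem:Summation} and \ref{lem:Forms}, for each $j$ we have
\begin{align*}
\frac P{\phi(P)}\E\bigl[w\one_{(L_j,P)=1}\bigr]&\ge V\prod_{p\in\cP_0}\frac p{p-1}\cdot\E_j\Lambda^2\ge(1-\eta-o(1))VKJ^2I^{k-1}\\
&\ge(1-2\eta)\,C_3\frac{A_1^2}{A_2}\Bigl(\frac{\log X}{4\pi k}\Bigr)^{1/2}VI^k.
\end{align*}
If $j$ is good, then no exceptional conductor divides $a_jP$. By Lemma \ref{lem:Size} we may therefore apply Proposition \ref{prop:Weights} to $L_j$. Its error term is negligible because $k^{-1/2}VI^k\ge X^{-o(1)}$. Recalling that $C_1C_3=1/2$, we obtain
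\[\sum_{X<n\le2X}w(n)\one_{\cS}(L_j(n))\ge(1-O(\eta^{1/2}))\frac{A_1^2}{\pi A_2}\,k^{-1/2}XVI^k.\]
Let $N(n)=\#\{j:L_j(n)\in\cS\}$. There are at least $(1-\eta)k$ good indices, and $\eta$ is small in terms of $\epsilon$. So \eqref{eq:Choice} gives
\begin{equation}\label{eq:Key}
\sum_{X<n\le2X}N(n)w(n)\ge(2-\epsilon/2)k^{1/2}XVI^k.
\end{equation}

Let $\mathcal{N}$ be the set of $n\in(X,2X]$ with $w(n)>0$ and $N(n)\ge(2-\epsilon)k^{1/2}$. By Lemma \ref{lem:Size}, the other $n$ contribute at most $(2-\epsilon+o(1))k^{1/2}XVI^k$ to \eqref{eq:Key}. Since $N(n)\le k$, it follows that
\[\sum_{n\in\mathcal{N}}w(n)\ge\frac{\epsilon}{4}k^{-1/2}XVI^k\ge Xe^{-O(\cE)}.\]
The Cauchy--Schwarz inequality and the second bound of Lemma \ref{lem:Size} now give $\#\mathcal{N}\ge Xe^{-O(\cE)}$, which is the required number of integers.

Every $n\in\mathcal{N}$ satisfies (i). It also has $u(n)>0$, so $\Pi(n)$ has no prime factor $p\le z_0$ with $p\equiv3\pmod4$, except possibly $p_0$. Each $L_j(n)$ is at most $3X\log X$, so it has at most $(1+o(1))z_0$ prime factors exceeding $z_0$. The sum in (ii) is therefore at most $\eta+1+o(1)\le2$.
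\end{proof}

\begin{remark}
One could replace $\prod_jG(t_j)$ by any function $f(t_1,\dots,t_k)$ supported on $t_j\ge0$, $\sum_jt_j\le k$, which is the region allowed by the level $X^{1/2}$. This would gain nothing, by the argument used for primes in \cite{Polymath}. Indeed, the Cauchy--Schwarz inequality gives
\[\Bigl(\int_0^\infty f\,\frac{dt_j}{t_j^{1/2}}\Bigr)^2\le\pi\int_0^\infty(1+t_j)f^2\,\frac{dt_j}{t_j^{1/2}}.\]
Integrate over the other variables against $\prod_{i\ne j}t_i^{-1/2}dt_i$ and average over $j$. Since $\sum_j(1+t_j)\le2k$, the ratio which takes the place of $A_1^2/A_2$ is at most $2\pi$, the value approached in \eqref{eq:Choice}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BW}
A.~Balog and T.~D. Wooley.
\newblock Sums of two squares in short intervals.
\newblock {\em Canad. J. Math.}, 52(4):673--694, 2000.

\bibitem{Davenport}
H.~Davenport.
\newblock {\em Multiplicative Number Theory}, third edition.
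\newblock Springer, New York, 2000.

\bibitem{Freiberg}
T.~Freiberg.
\newblock On the $k$-tuples conjecture for sums of two squares.
\newblock Preprint, arXiv:2612.49952.

\bibitem{FKR}
T.~Freiberg, P.~Kurlberg and L.~Rosenzweig.
\newblock Poisson distribution for gaps between sums of two squares and level spacings for toral point scatterers.
\newblock {\em Commun. Number Theory Phys.}, 11:837--877, 2017.

\bibitem{Gallagher}
P.~X. Gallagher.
\newblock A large sieve density estimate near $\sigma=1$.
\newblock {\em Invent. Math.}, 11:329--339, 1970.

\bibitem{GGPY}
D.~A. Goldston, S.~W. Graham, J.~Pintz and C.~Y. Y{\i}ld{\i}r{\i}m.
\newblock Small gaps between products of two primes.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 98(3):741--774, 2009.

\bibitem{Hooley}
C.~Hooley.
\newblock On the intervals between numbers that are sums of two squares. IV.
\newblock {\em J. Reine Angew. Math.}, 452:79--109, 1994.

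\bibitem{KK}
N.~Kimmel and V.~Kuperberg.
\newblock Positive density for consecutive runs of sums of two squares.
\newblock arXiv:2406.04174.

\bibitem{Maier}
H.~Maier.
\newblock Primes in short intervals.
\newblock {\em Michigan Math. J.}, 32(2):221--225, 1985.

\bibitem{MaynardG}
J.~Maynard.
\newblock Small gaps between primes.
\newblock {\em Ann. of Math. (2)}, 181(1):383--413, 2015.

\bibitem{MaynardS}
J.~Maynard.
\newblock Sums of two squares in short intervals.
\newblock In {\em Analytic Number Theory}, 253--273. Springer, 2015. arXiv:1910.13384.

\bibitem{McGrath}
O.~McGrath.
\newblock A variation of the prime $k$-tuples conjecture with applications to quantum limits.
\newblock arXiv:2008.11119.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan.
\newblock The exceptional set in Goldbach's problem.
\newblock {\em Acta Arith.}, 27:353--370, 1975.

\bibitem{Polymath}
D.~H.~J. Polymath.
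\newblock Variants of the Selberg sieve, and bounded intervals containing many primes.
\newblock {\em Res. Math. Sci.}, 1:Art.~12, 2014.

\end{thebibliography}
\end{document}
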